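\documentclass[aps,nofootinbib,prd,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{How much does a low-entropy past cost?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
I prove a form of Rovelli's conjecture that past low entropy can be perspectival, in which the perspective must also preserve the Hamiltonian, up to a tiny error. I determine this error. To give a generic quantum state an entropy deficit $\Delta S$, the Hamiltonian must change by an amount of order $e^{\Delta S/2}$ level spacings. For generic macrostates this is enough, up to logarithmic factors.
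\end{abstract}

\maketitle

\section{Introduction}

Building on Wallace \cite{Wallace}, Rovelli has argued that the low entropy of the early universe resides in the scale factor, and that it counts as low only because we include this variable among the macroscopic ones \cite{Rovelli}. He conjectured that the state of the world need not be atypical at all. In a sufficiently complex system, any generic motion should admit a subsystem whose few interaction variables define an entropy as low as one wishes at one end of the motion.

The first part of this note proves a form of this conjecture with a requirement that the earlier argument \cite{Rovelli15} does not meet: the new subsystems must obey the \emph{same Hamiltonian} as the old ones. In quantum theory this is impossible exactly, but possible with an exponentially small error. The low entropy can be placed in any large macrostate that relaxes to equilibrium (Theorem~\ref{macro}). If entropy means entanglement, the low initial value can be obtained for every Hamiltonian (Theorem~\ref{product}).

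The second part finds the least error that is needed. Theorem~\ref{price}, the main result, gives upper and lower bounds that match in terms of the level spacing. I then ask whether the improbability of the past has been removed, and show that it has only been moved.

Apart from one classical remark, I consider finite-dimensional quantum systems with an external time, and set $\hbar=k_B=1$.

\section{Part I. Where?}

\subsection{A simple model, classical version}

In \cite{Rovelli} the universe is modelled by a gas and a piston on a spring, with the piston playing the scale factor. Add a subsystem $O$ that couples to the rest through a few variables $X_n$, among them the position of the piston:
\be
H=H_O+H_R+\sum_n Y_nX_n. \label{form}
\ee
Here $Y_n$ belongs to $O$ and $X_n$ to the rest. The $X_n$ define macrostates. Choose one with small but positive measure on the energy surface, say with the piston pushed far in.

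If the flow $\Phi_t$ is ergodic, almost every point $x$ of the surface reaches this macrostate at some time $\tau$. Compose all functions on phase space with $\Phi_\tau$. This transformation is canonical and leaves $H$ invariant. Hence $H$ has exactly the form \eqref{form} in the new variables, with a new subsystem $O'$ and interaction variables $X_n\circ\Phi_\tau$. For $O'$, the motion through $x$ \emph{starts} in the chosen macrostate.

So the conjecture is elementary for classical ergodic systems, if any set of canonical variables may count as a subsystem. Does the argument survive quantization?

\subsection{A simple model, quantum version}

Let the Hilbert space, which may be an energy shell, have dimension $D$. Let the levels $E_i$ of $H$ lie in an interval of length $W$. A \emph{generic} state $\psi$ is a uniformly random unit vector. Equivalently $\psi=g/\|g\|$, where the components $g_i$ are independent standard complex Gaussians.

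Following von Neumann \cite{vN}, a macrostate is a subspace $\cP$, with projector $P$ and dimension $d$. Its entropy is $\ln d$, and its \emph{deficit} is
\be
\Delta S=\ln(D/d).
\ee

Subsystems are defined by their observables \cite{Zanardi}. A \emph{perspective} is a unitary $U$ that replaces each observable $A$ of a reference description by $UAU^\dagger$. (If we work in a shell, $U$ is the identity outside it.) In the new variables the state is $U^\dagger\psi$ and the Hamiltonian is $U^\dagger HU$. I call
\be
\eps(U)=\|U^\dagger HU-H\|=\|[H,U]\|
\ee
the \emph{distortion} of the perspective. This is an operator norm for the whole system, not an error per particle. If $H$ has the form \eqref{form}, or is local in space, the same is true in the new variables up to a term of norm $\eps(U)$. Duhamel's formula gives, for any unit vector $\phi$,
\be
\|U^\dagger e^{-iHt}\psi-e^{-iHt}\phi\|\le\|U^\dagger\psi-\phi\|+\eps(U)|t|. \label{history}
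\ee
A perspective that makes $\psi$ look like $\phi$ therefore reproduces the history of $\phi$ for all $|t|\ll1/\eps(U)$.

The classical argument used zero distortion. In quantum theory this fails.

\begin{proposition}\label{barrier}
Let $H$ be non-degenerate and let $\cP$ be any macrostate. As $d/D\to0$, with probability tending to one, every perspective of zero distortion has $\|PU^\dagger\psi\|^2\le\pi/4+o(1)$.
\end{proposition}

\begin{proof}
Such a $U$ only changes the phases of the energy components. Write $|g_i|=\sqrt\pi/2+\xi_i$, where the $\xi_i$ are independent, centred and sub-Gaussian. Since $\sum_i|\phi_i|\le\sqrt D$ for unit $\phi$,
\be
\|g\|\,\|PU^\dagger\psi\|\le\frac{\sqrt{\pi D}}2+\sup_{\phi}\Big|\sum_i\xi_i|\phi_i|\Big|,
\ee
where $\phi$ runs over the unit sphere of $\cP$. The last sum has sub-Gaussian increments in the distance $\|\phi-\phi'\|$. By Dudley's inequality \cite{Vershynin}, its supremum has mean $O(\sqrt d)$. Finally, $\|g\|/\sqrt D\to1$.
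\end{proof}

In particular, no amount of waiting brings a generic state into $\cP$. This obstruction was found by Deutsch, \v Safr\'anek and Aguirre \cite{DSA}, who obtained the value $\pi^2/16$ in a model with random eigenvectors. The proposition is a bound valid for all eigenvectors.

\subsection{Moving the low entropy while keeping the laws}

The obstruction comes from the conserved moduli $|\psi_i|$. To remove it, we only need to mix neighbouring levels.

Distortion is subadditive under products of unitaries. Moreover, if $U$ acts separately in energy windows of width at most $w$, then
\be
\eps(U)\le w\,\min\{1,\|U-1\|\}. \label{block}
\ee
To see this, subtract from $H$ the central energy of each window.

Divide the energy interval into $K$ equal windows with spectral projectors $\Pi_j$. For a vector $x$ put $r(x)=(\|\Pi_jx\|)_j\in\mathbb R^K$, and let $h(\psi,\phi)=\|r(\psi)-r(\phi)\|$.

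\begin{lemma}\label{convert}
For any unit vectors $\psi,\phi$ there is a perspective with $\eps(U)\le W/K$ and $\|U^\dagger\psi-\phi\|=h(\psi,\phi)$. There is also one with $U^\dagger\psi=\phi$ and $\eps(U)\le W/K+Wh(\psi,\phi)$.
\end{lemma}

\begin{proof}
In each window, rotate $\Pi_j\psi$ onto the direction of $\Pi_j\phi$ (do nothing if either vanishes). With \eqref{block}, this proves the first claim. The resulting vector has a real overlap with $\phi$, so a plane rotation $R$ with $\|R-1\|=h$ takes it to $\phi$. Apply \eqref{block} to $R$ with $w=W$.
\end{proof}

The first step is familiar from the theory of energy-preserving operations \cite{Chiribella}. Next we need the fluctuations of $r$.

\begin{lemma}\label{fluct}
Let $\phi$ be a tensor product of $n\ge1$ independent generic states of $\mathbb C^q$. Let $A_1,\dots,A_K$ be positive operators with sum $1$, and $\mu_j=q^{-n}\tr A_j$. Then
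\be
\E\sum_j\Big(\sqrt{\langle\phi|A_j|\phi\rangle}-\sqrt{\mu_j}\Big)^2\le K/q .
\ee
\end{lemma}

\begin{proof}
On $\mathbb C^q$ choose Hermitian $B_\alpha$ with $B_0=1$ and $\tr B_\alpha B_\beta=q\delta_{\alpha\beta}$. In a generic state, the expectation values of the $B_\alpha$ with $\alpha\ne0$ are centred and uncorrelated, with variance $1/(q+1)$. Expand $A_j$ in tensor products of the $B_\alpha$. The terms have uncorrelated expectation values, so $\langle\phi|A_j|\phi\rangle$ has mean $\mu_j$ and variance at most $q^{-n}\tr A_j^2/(q+1)\le\mu_j/q$. Now use $(\sqrt x-\sqrt\mu)^2\le(x-\mu)^2/\mu$.
\end{proof}

Compare the energy histogram of equilibrium, $\mu_j=\tr\Pi_j/D$, with that of the macrostate, $\mu'_j=\tr(P\Pi_j)/d$. Their Hellinger distance is
\be
h_K=\Big[\sum_j\big(\sqrt{\mu_j}-\sqrt{\mu'_j}\,\big)^2\Big]^{1/2}.
\ee

\begin{theorem}\label{macro}
Let $H$, $\cP$ and $K$ be arbitrary. Let $\psi$ be generic in the whole space and $\phi$ generic in $\cP$. There is a perspective $U$, depending on $\psi$ and $\phi$, with $\eps(U)\le W/K$ and
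\be
\big(\E\|U^\dagger\psi-\phi\|^2\big)^{1/2}\le h_K+2\sqrt{K/d}.
\ee
\end{theorem}

\begin{proof}
Apply Lemma~\ref{fluct} with $n=1$ twice: to $\Pi_j$ on the whole space, and to $P\Pi_jP$ on $\cP$. The triangle inequality bounds the root mean square of $h(\psi,\phi)$ by $\sqrt{K/D}+h_K+\sqrt{K/d}$. Lemma~\ref{convert} supplies $U$.
\end{proof}

The smallness of $h_K$ is what I take ``sufficiently complex'' to mean. It holds whenever the time average of $P/d$ is close in trace norm to the microcanonical state $1/D$, since time evolution does not change histograms. Appendix~\ref{toy} verifies it in a toy cosmology.

Some condition of this kind is unavoidable. By \eqref{history},
\be
|\langle e^{-iHt}\rangle_\psi-\langle e^{-iHt}\rangle_\phi|\le2\|U^\dagger\psi-\phi\|+\eps(U)|t| .
\ee
So $\cP$ must contain a state whose energy distribution resembles that of $\psi$.

When $h_K$ is small and $d$ is exponentially large in the size of the system, the choice $K\simeq\sqrt d$ makes the distortion exponentially small and keeps the error small. If $\cP$ is defined by the $X_n$ in \eqref{form}, this is the conjecture. The transformed subsystem $O'$ couples to the rest through the transformed $X_n$, and finds them in $\cP$ at $t=0$. Since $\phi$ is \emph{generic in} $\cP$, it then witnesses the history predicted by the ordinary past hypothesis \cite{Albert}, for an exponentially long time.

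This bears on the location of past low entropy. Suppose that a small scale factor \cite{Rovelli} and a smooth geometry \cite{Penrose} define two macrostates, both with small $h_K$. Then the same generic motion starts in the first for one subsystem and in the second for another. The thermal history that we reconstruct \cite{Wallace,Rovelli,Barnes} is not in question. But it locates the low entropy relative to our variables, and even a very accurate knowledge of the laws does not single these out.

\subsection{A version valid for every Hamiltonian}

For entanglement entropy, no complexity assumption is needed to make the initial entropy vanish.

\begin{theorem}\label{product}
Let $H$ be any Hamiltonian on $n\ge2$ cells, each of dimension $q$. With probability at least $1-q^{1-n}$, a generic state is exactly a product over all the cells in some perspective with
\be
\eps(U)\le4Wq^{-1/3}.
\ee
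\end{theorem}

\begin{proof}
By Lemma~\ref{fluct}, some product state $\phi$ has $\|r(\phi)-\sqrt\mu\|^2\le K/q$. By the same lemma with one cell of dimension $D=q^n$, and Markov's inequality, $\psi$ obeys this bound with probability at least $1-q/D$. Then $h(\psi,\phi)\le2\sqrt{K/q}$. The second part of Lemma~\ref{convert}, with $K=\lceil q^{1/3}\rceil\le2q^{1/3}$, gives $\eps(U)\le(1+2\sqrt2)Wq^{-1/3}$.
\end{proof}

On a lattice of $N$ spins with bounded local couplings, $W=O(N)$. Cells of $6\log_2N$ spins give a distortion $O(1/N)$. Cells containing a fixed fraction of the spins give an exponentially small one.

Al-Khalili and Chen note that a hypothesis of low initial entanglement depends on the factorization \cite{AlKhalili}. One might hope to fix this by demanding that $H$ be local. The theorem shows that, if this tiny error is tolerated, almost every state still satisfies the hypothesis in some factorization.

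\subsection{The entropy then rises}

Assume that the differences $E_i-E_k$, for $i\ne k$, are all distinct. This holds for almost every local Hamiltonian \cite{Huang}. A standard equilibration argument \cite{Linden} then applies to all perspectives at once.

\begin{proposition}\label{rise}
With probability at least $1-4/D$, the following hold in every perspective. Each macrostate has time-averaged weight at most $\sqrt3\,e^{-\Delta S/2}$. Each tensor factor $A$ of dimension $d_A\le\sqrt D$ has time-averaged entanglement entropy at least $\ln d_A-\ln6$.
\end{proposition}

\begin{proof}
The time-averaged state $\bar\rho$ has purity $\sum_i|\psi_i|^4$. This has mean $2/(D+1)$ and variance $4(D-1)/[(D+1)^2(D+2)(D+3)]\le4/D^3$. By Chebyshev's inequality, $\tr\bar\rho^2\le3/D$ with the stated probability. This event does not refer to a perspective.

The first claim follows from $\tr(\bar\rho\,UPU^\dagger)\le(d\tr\bar\rho^2)^{1/2}$. For the second, the time average of $(|\psi\rangle\langle\psi|)^{\otimes2}$ is
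\be
(\bar\rho\otimes\bar\rho)(1+F)-\sum_i|\psi_i|^4|ii\rangle\langle ii|,
\ee
where $F$ swaps the two copies. Let $B$ be the complement of $A$, and take the trace against the swap of the two copies of $A$. The average of $\tr\rho_A^2$ is then at most
\be
\tr\bar\rho_A^2+\tr\bar\rho_B^2\le(d_B+d_A)\tr\bar\rho^2\le6/d_A .
\ee
Finally use $S_A\ge-\ln\tr\rho_A^2$ and Jensen's inequality.
\end{proof}

In the perspective of Theorem~\ref{product}, any union of at most half the cells therefore starts with zero entropy and has nearly maximal entropy on average over later times. The rise need not be monotonic.

\subsection{Why earlier arguments do not suffice}

The quantum argument in \cite{Rovelli15} picks a basis containing $\psi$ and labels it by pairs of indices. This makes $\psi$ a product, but the distortion can be of order $W$. The classical example in the same paper supplies $N$ balls with $2^N$ probes, one per subset. A realization with white-hole remnants \cite{Vidotto} relies on a specific cosmological scenario.

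Three of the objections reported in \cite{Rovelli15} concern the laws. Wald suggests that such an entropy would relax on molecular time scales. Albert observes that the real interactions are few. Hartle observes that our variables follow the structure of spacetime. A perspective of small distortion inherits the relaxation times, couplings and locality of the reference description, so these objections do not apply to it.

Cotler, Penington and Ranard have argued that the spectrum generically fixes the local form of $H$ \cite{Cotler}. Stoica has stressed that the symmetries of $H$ remain, and that they change the entanglement \cite{Stoica1}. By Proposition~\ref{barrier}, these exact symmetries cannot bring a generic state into a small macrostate.

Other work looks for new factorizations with weak coupling or classical behaviour \cite{Loizeau,Adil}, or obtains arbitrary histories by redefining a clock \cite{Albrecht,Stoica2}. I know of no earlier result that keeps a given $H$ and bounds the error from both sides.

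\section{Part II. How much?}

Zero distortion is too little, and an exponentially small distortion is enough. Where is the threshold?

\subsection{The role of the level spacing}

Let $\delta=W/D$ be the mean level spacing. I assume that the levels fill the energy interval roughly evenly above some scale $w_*$, with $\delta\le w_*\le W$. Precisely, there is $\Lambda\ge1$ such that every subinterval of length $w\ge w_*$ contains between $w/(\Lambda\delta)$ and $\Lambda w/\delta$ levels. Equally spaced levels have $w_*=\delta$ and $\Lambda=2$. Below, $c$ and $C$ denote positive constants that depend only on $\Lambda$, and $D\ge3$.

The best error available at distortion $\eps$ is
\be
\eta(\eps)=\min_{\eps(U)\le\eps}\ \min_{\phi\in\cP,\ \|\phi\|=1}\|U^\dagger\psi-\phi\| .
\ee
Call a macrostate \emph{generic} if it is a uniformly random subspace of dimension $d$, independent of $\psi$. This is von Neumann's model of a complex system \cite{vN}.

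\begin{theorem}\label{price}
Let $\psi$ be generic.

(a) For every macrostate, and $w_*\le\eps\le c\,\delta e^{\Delta S/2}$,
\be
\eta(\eps)\ge c\,\delta/\eps
\ee
with probability at least $1-2\exp(-\max\{d,\,cD\delta^2/\eps^2\})$.

(b) For a generic macrostate, and $\eps\ge4w_*$,
\be
\big(\E\,\eta(\eps)^2\big)^{1/2}\le C\,\delta/\eps .
\ee

(c) For a generic macrostate, $\eta(\eps)=0$ with probability at least $1-C/D$ as soon as
\be
\eps\ge C\big[w_*+\delta\,e^{\Delta S/2}(\ln D)^{3/2}\big].
\ee
\end{theorem}

The proofs are in Appendices~\ref{lower} and~\ref{upper}. The scaling has a simple origin. In a band of $k$ levels, the weight of $\psi$ fluctuates by a relative amount $k^{-1/2}$. Undoing this requires a rotation by an angle $k^{-1/2}$ across an energy $k\delta$, which costs $\sqrt k\,\delta$. We can thus afford bands of up to $k=(\eps/\delta)^2$ levels, and wider bands leave an error $k^{-1/2}=\delta/\eps$. This error disappears when the number $D/k$ of bands falls below the number $d$ of free parameters in $\cP$.

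Parts (a) and (b) say that the optimal error is of order $\delta/\eps$. For an even spectrum, a fixed number of level spacings therefore buys 99\% of the weight in a macrostate of \emph{any} entropy, zero included. By \eqref{history}, the history is then reproduced up to a fixed fraction of the time $1/\delta$.

Parts (a) and (c) determine the least distortion $\eps_0$ that puts the state exactly in a generic macrostate. If $c\,\delta e^{\Delta S/2}\ge w_*$, then with probability tending to one as $d\to\infty$,
\be
\Delta S=2\ln\frac{\eps_0}{\delta}+O(\ln\ln D). \label{law}
\ee
Each further bit of deficit costs a factor $\sqrt2$. Up to logarithms $\eps_0=W/\sqrt{Dd}$, which is exponentially small in the equilibrium entropy however low the past entropy is.

\subsection{Has the improbability gone?}

The perspectives found above depend on $\psi$. They must, because of concentration of measure \cite{Popescu}.

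\begin{proposition}\label{rare}
(i) Fix a list of at most $e^{D/16}$ pairs, each consisting of a perspective and a macrostate with $d\le D/4$. With probability at least $1-e^{-D/16}$, all of them have $\|PU^\dagger\psi\|^2<1/2$.

(ii) Fix $\psi$, and draw $U$ uniformly among the unitaries that commute with every $\Pi_j$. Then $U^\dagger\psi$ is uniformly distributed among the states with the same energy histogram as $\psi$.
\end{proposition}

\begin{proof}
For fixed $U$, the weight is $Z/(Z+Z')$, with independent Gamma variables of shapes $d$ and $D-d$. The probability that $Z\ge Z'$ is at most $\E e^{(Z-Z')/2}=3^d(2/3)^D\le e^{-D/8}$. A union bound gives (i). For (ii), the group acts transitively on the states with a given histogram.
\end{proof}

For $N$ spins the allowed list is doubly exponential in $N$. It can include all relabellings of the spins, and all circuits of polynomial size over a finite set of gates. The quantum conjecture is therefore false, for the global state, if subsystems and their macrostates must come from such a catalogue.

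By (ii), the fraction of these perspectives in which our state has low entropy equals the fraction of comparable states that have low entropy in our perspective. The improbability has been transferred, unchanged, from the state to the subsystem. Any gain in explanation must come from the further argument, made in \cite{Rovelli,Rovelli15}, that observers arise only in such subsystems.

\section{Conclusions}

The first part showed that a generic motion has a low-entropy past relative to subsystems that obey the given Hamiltonian. The agreement is exact for classical ergodic systems, and holds up to an exponentially small term in quantum theory. The low entropy can sit in the scale factor, or in any other large macrostate with the equilibrium energy histogram. For every Hamiltonian it can take the form of vanishing entanglement.

The second part showed that this term is necessary and found its size. The optimal error is of order $\delta/\eps$, and an exact deficit obeys \eqref{law}.

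These results have limits. The upper bounds of Theorem~\ref{price} concern generic macrostates. For a specific one I have only Theorem~\ref{macro}, whose hypothesis must be checked in each model. I have not treated the Hamiltonian constraint of general relativity. Nothing here shows that our own arrow of time is perspectival. It shows that knowing the Hamiltonian to any accuracy short of the exponentially small does not exclude this.

\appendix

\section{A toy cosmology}\label{toy}

Let $H_0$ be any finite-dimensional Hamiltonian with spectrum in $[-B/2,B/2]$. It may be a truncated model of the scale factor, matter and an observer, interacting with any strength. Let $\chi$ be any of its states, for instance one with a small scale factor. Add $M\ge2$ decoupled two-level modes as a crude model of radiation:
\be
H=H_0+\sum_{i=1}^M\omega_i\sigma^z_i .
\ee
The $\omega_i$ are independent centred Gaussians of variance $\omega^2$. Take $\cP=\chi\otimes\mathbb C^{2^M}$ and $K=\lfloor2^M/M\rfloor$.

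By Gaussian concentration, $\sum_i|\omega_i|\le2M\omega$ except with probability $e^{-M/2}$. On this event we may take $W=B+4M\omega$, so $W/K$ is exponentially small in $M$. Extend the two outer windows to infinity, so that $h_K$ is defined for all frequencies. I claim that, averaging over the frequencies,
\be
(\E h_K^2)^{1/2}\le\frac{5+B/2\omega}{\sqrt M}. \label{toybound}
\ee

Let $\nu$ be the distribution of $\sum_i\omega_is_i$ over uniform signs $s_i$. Its mean $\gamma=\E\nu$ is Gaussian with variance $M\omega^2$. Fix any partition of the line into $K$ intervals $I_j$. The energies of two sign configurations are jointly Gaussian, with correlation $u=s\cdot s'/M$. For $|u|<1$, Mehler's formula gives the probability that both lie in $I_j$ as
\be
\sum_{k\ge0}u^k\Big(\int_{I_j}\mathrm{He}_k\,d\gamma\Big)^2,
\ee
where the $\mathrm{He}_k$ are the orthonormal polynomials of $\gamma$.

Divide by $\gamma(I_j)$ and sum over $j$. By Cauchy--Schwarz, the coefficient of each $u^k$ lies in $[0,1]$. Odd powers average to zero over $s,s'$. The case $|u|=1$ has probability $2^{1-M}$ and contributes at most $K$. Hence
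\begin{align}
\E\sum_j\frac{(\nu(I_j)-\gamma(I_j))^2}{\gamma(I_j)}
&\le\E\Big[\frac{u^2}{1-u^2};|u|<1\Big]+\frac{2K}{2^{M}}\nonumber\\
&\le\frac{9}{2M}.
\end{align}
The last step uses $1-u^2\ge2/M$ for $|u|<1$, together with $\E u^2=1/M$ and $\E u^4\le3/M^2$. The sum on the left dominates the squared Hellinger distance between the histograms of $\nu$ and $\gamma$.

Two translates of $\gamma$ that differ by at most $B$ are within Hellinger distance $B/(2\omega\sqrt M)$. So the histograms of the corresponding translates of $\nu$ are within $(2\sqrt{9/2}+B/2\omega)/\sqrt M$ in root mean square. Both $\mu$ and $\mu'$ are mixtures of such translates, with weights independent of the frequencies. Joint convexity of the squared Hellinger distance gives \eqref{toybound}.

Since $K/d\le1/M$, the error in Theorem~\ref{macro} vanishes as $M\to\infty$. In a suitable perspective, a generic state of the whole thus displays the history $e^{-iH_0t}\chi$ for an exponentially long time.

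\section{The lower bound}\label{lower}

The proof of Theorem~\ref{price}(a) finds a slowly varying function of the energy that distinguishes $\psi$ from any given state in $\cP$. I use three known facts.

\begin{enumerate}
\item Let $f$ have compact support, $|f|\le1$, and a Lipschitz derivative with $|f''|\le2\pi^2/L^2$. Then $\|f(A)-f(B)\|\le C_1\|A-B\|/L$ for Hermitian $A,B$, with $C_1$ universal. This follows from Peller's theorem that the Besov norm $B^1_{\infty,1}$ controls the operator Lipschitz constant \cite{Peller}. That norm is at most a constant times $\sum_{k\in\mathbb Z}2^k\min\{\|f\|_\infty,4^{-k}\|f''\|_\infty\}=O(1/L)$.
\item A family of $K\ge m$ real polynomials of degree at most two in $m$ variables takes at most $(16eK/m)^m$ sign patterns, zeros included \cite{Warren}.
\item A log-concave density on the line with standard deviation $\sigma$ is bounded by $1/\sigma$ \cite{Lovasz}.
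\end{enumerate}

Set $L=A\eps^2/\delta$, with a constant $A\ge2$ to be fixed, so that $L\ge2w_*$. Choose $K=\lfloor W/L\rfloor$ disjoint subintervals $[x_b,x_b+L)$. Let $f_b(x)=\sin^2(\pi(x-x_b)/L)$ on the $b$th of them, and zero elsewhere.

The variables
\be
Z_b=\langle g|f_b(H)|g\rangle=\sum_if_b(E_i)|g_i|^2
\ee
are independent. They are log-concave, being sums of independent exponential variables. Since $f_b\ge1/2$ on the middle half of its interval, each has variance at least $\sigma^2=L/(8\Lambda\delta)$. Let $m_b$ be the median of $Z_b$. By fact 3, each of the events $Z_b\ge m_b+\sigma/8$ and $Z_b\le m_b-\sigma/8$ has probability at least $3/8$.

For $y\in\cP$, not necessarily normalized, put $Q_b(y)=\langle y|f_b(H)|y\rangle$. The $Q_b-m_b$ are quadratic polynomials in $2d$ real variables. By fact 2 they take at most $(8eK/d)^{2d}$ sign patterns. This is at most $e^{K/64}$ if $K\ge C_0d$, for a universal $C_0\ge64$.

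Fix a pattern. Call $b$ \emph{wrong} if $Z_b$ is at least $\sigma/8$ from $m_b$, on the side opposite to the one the pattern specifies (above $m_b$, if the sign is zero). By Hoeffding's inequality, at least $K/4$ indices are wrong, except with probability $e^{-K/32}$. Take a union bound over the patterns. Except with probability $e^{-K/64}$,
\be
\sum_b|Z_b-Q_b(y)|\ge K\sigma/32\quad\text{for all }y\in\cP.
\ee
Also $\|g\|^2\le2D$, except with probability $(2/e)^D\le e^{-K/64}$.

On these events, let $\phi$ be any unit vector of $\cP$. Take $y=\|g\|\phi$ and $f=\sum_b\operatorname{sign}(Z_b-Q_b(y))f_b$. Since $K\ge W/2L$,
\be
\langle f(H)\rangle_\psi-\langle f(H)\rangle_\phi\ge\frac{K\sigma}{64D}\ge c_1\sqrt{\frac\delta L},
\ee
with $c_1=1/(128\sqrt{8\Lambda})$.

Now let $\eps(U)\le\eps$. We have $U^\dagger f(H)U=f(U^\dagger HU)$, so by fact 1 the left side is at most $C_1\eps/L+2\|U^\dagger\psi-\phi\|$. Therefore
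\be
2\eta(\eps)\ge\Big(\frac{c_1}{\sqrt A}-\frac{C_1}{A}\Big)\frac\delta\eps .
\ee
Choose $A$ with $\sqrt A\ge2C_1/c_1$. The bracket is then a positive constant.

Finally, $W/L=D\delta^2/(A\eps^2)$. The requirement $K\ge C_0d$ thus holds for $\eps\le\delta\sqrt{D/d}/\sqrt{2AC_0}$. The failure probability $2e^{-K/64}$ then has the stated form. \qed

\section{The upper bounds}\label{upper}

\subsection{A tree of rotations}

I match the two states scale by scale, in the spirit of \cite{AKT}. Halve the energy interval repeatedly, and stop at the generation $J$ whose width lies in $[w_*,2w_*)$. A window $v$ of generation $j$ has width $w_j=2^{-j}W$ and contains $D_v\ge w_j/(\Lambda\delta)$ levels. Write $x_v$ for the component of a vector $x$ in this window. If $v$ has halves $v'$ and $v''$, define $\theta_v(x)\in[0,\pi/2]$ by $\cos\theta_v=\|x_{v'}\|/\|x_v\|$.

For generic $x$, the squared norms in the last generation are normalized independent Gamma variables. Hence the angles are independent, with densities proportional to
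\be
(\cos\theta)^{2D_{v'}-1}(\sin\theta)^{2D_{v''}-1},
\ee
and $\E\cos^2\theta_v=D_{v'}/D_v$.

Minus the logarithm of this density has second derivative at least $2D_v-2\ge D_v$. This implies $\E e^{\lambda(\theta_v-\E\theta_v)}\le e^{\lambda^2/2D_v}$ \cite{Ledoux}. For independent generic $\psi$ and $\phi$, the difference $\Delta_v=\theta_v(\psi)-\theta_v(\phi)$ therefore satisfies
\be
\Pr(|\Delta_v|>t)\le2e^{-D_vt^2/4}. \label{tail}
\ee
Integrating, and using $(1+s)e^{-s}\le2e^{-s/2}$, gives
\be
\E\big[\Delta_v^2;\,|\Delta_v|>t\big]\le\frac{16}{D_v}\,e^{-D_vt^2/8}. \label{tail2}
\ee

Start from $x=\phi$. To \emph{correct} $v$ means to rotate by $\Delta_v$ in the plane of the current $x_{v'}$ and $x_{v''}$. This sets $\theta_v$ to $\theta_v(\psi)$ and changes no other angle. By \eqref{block}, all the corrections in generation $j$ together cost at most $w_j\max|\Delta_v|$, with the maximum taken over the corrected windows.

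\subsection{Proof of Theorem \ref{price}(b)}

A generic vector $\phi$ of a generic macrostate is a generic vector of the whole space, independent of $\psi$. Put $L=\eps^2/\delta$ and
\be
t_j=\frac{\eps}{13\,w_j}\Big(\frac{w_j}{L}\Big)^{1/4}\quad\text{if }w_j\le L,
\ee
with $t_j=0$ otherwise. Correct $v$ exactly when $|\Delta_v|\le t_j$. The cost is at most
\be
\sum_jw_jt_j\le\frac{\eps}{13(1-2^{-1/4})}<\frac\eps2 .
\ee
Call the result $x$. Lemma~\ref{convert}, applied to the last generation, costs at most $2w_*\le\eps/2$ more and leaves the error $h(\psi,x)$.

Let $O_v$ be the sum of $\|x_l\|\|\psi_l\|/(\|x_v\|\|\psi_v\|)$ over the last-generation windows $l$ inside $v$. Then $O_v\le1$, with equality in the last generation, and $h^2=2(1-O_{\rm root})$. With $\theta=\theta_v(x)$ and $\theta'=\theta_v(\psi)$,
\begin{align}
1-O_v={}&1-\cos(\theta-\theta')+\cos\theta\cos\theta'\,(1-O_{v'})\nonumber\\
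&+\sin\theta\sin\theta'\,(1-O_{v''}).
\end{align}

The pair $(\theta,\theta')$ is independent of $O_{v'}$ and $O_{v''}$. The correction rule is symmetric under exchange of $\theta_v(\phi)$ and $\theta_v(\psi)$, so $\theta$ has the same distribution as $\theta'$. By Cauchy--Schwarz, $\E\cos\theta\cos\theta'\le D_{v'}/D_v$ and $\E\sin\theta\sin\theta'\le D_{v''}/D_v$. Iterating and using \eqref{tail2},
\be
\E h^2\le\sum_v\frac{D_v}{D}\,\E\big[\Delta_v^2;|\Delta_v|>t_j\big]\le\frac{16}{D}\sum_ve^{-D_vt_j^2/8}.
\ee
Generation $j$ has $W/w_j$ windows. For $w_j\le L$ we have $D_vt_j^2\ge\sqrt{L/w_j}/(169\Lambda)$. Hence
\be
\E h^2\le\sum_{w_j>L}\frac{16\delta}{w_j}+\sum_{w_j\le L}\frac{16\delta}{w_j}\,e^{-c\sqrt{L/w_j}}\le\frac{C\delta}{L}.
\ee
Since $\delta/L=(\delta/\eps)^2$, this proves (b). \qed

\subsection{Proof of Theorem \ref{price}(c)}

I first use the freedom inside $\cP$ to match the weights of the wide windows, and then correct all the narrow ones.

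Represent $\cP$ as the span of $d$ independent standard complex Gaussian vectors. Let $\ell\le J$ be the largest generation with $K=2^\ell\le d/(C_2\ln^2D)$, where $C_2$ is a large constant. In the first step, $b$ and $r(\cdot)$ refer to the $K$ windows of this generation. If no such $\ell$ exists, set $\ell=0$, let $\phi$ be the first spanning vector normalized, and skip the first step. In all cases,
\be
\ell=J\quad\text{or}\quad w_\ell\le2C_2\,\delta\,e^{\Delta S}\ln^2D. \label{width}
\ee

\emph{First step.} A standard complex Gaussian vector in dimension $k$ has a norm within $1$ of $\sqrt k$ in root mean square. Together with Gaussian concentration, this shows that with probability at least $1-C/D$,
\be
\big\|r(g)-(\sqrt{D_b})_b\big\|\le2\sqrt{K\ln D},\qquad\|g\|^2\ge D/2 .
\ee
Condition on such a $g$ and write $r=r(g)$. If $\zeta_b$ is the norm of a standard complex Gaussian vector of dimension $D_b$ or $D_b-1$, the triangle inequality gives
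\be
\E\|\zeta-r\|^2\le16K\ln D. \label{zeta}
\ee

Start with $x$ equal to the first spanning vector. From the others take $R=\lceil2\log_2D\rceil$ disjoint groups of $m=\lceil65K\ln D\rceil$ vectors each. There are enough of them if $C_2$ is large. Each group is used once, as follows.

Let $G$ be the $D\times m$ matrix of the group. Put $e_b=x_b/\|x_b\|$, and let $t=r-r(x)$ be the current mismatch. The $K\times m$ matrix $T$ with rows $e_b^\dagger G$ is standard Gaussian. Let $y$ be the solution of $Ty=t$ with least norm, and $s=\|y\|$. The mean of the complex inverse Wishart matrix is $\E(TT^\dagger)^{-1}=1/(m-K)$, so
\be
\E s^2=\frac{\|t\|^2}{m-K}.
\ee

The part of $G$ orthogonal to all the $e_b$ is independent of $T$. Hence $Gy=\sum_bt_be_b+sz$, where $z$ is a standard Gaussian vector orthogonal to the $e_b$ and independent of $s$. Replace $x$ by
\be
x'=\frac{x+Gy}{\sqrt{1+s^2}}\in\cP .
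\ee
With $\zeta_b=\|z_b\|$, its components satisfy
\be
\|x'_b\|^2=\frac{r_b^2+s^2\zeta_b^2}{1+s^2}.
\ee
The triangle inequality in the plane gives $|\,\|x'_b\|-r_b|\le s|\zeta_b-r_b|$. By \eqref{zeta}, the new mismatch obeys
\be
\E\|t'\|^2\le\frac{16K\ln D}{m-K}\,\|t\|^2\le\frac14\|t\|^2 .
\ee

Initially $\E\|t\|^2\le16D$, again by \eqref{zeta}. After $R$ rounds $\E\|t\|^2\le16/D^3$, so $\|t\|\le D^{-1/2}$ except with probability $16/D^2$. The vector $\phi=x/\|x\|$ then has
\be
\|r(\phi)-r(\psi)\|\le2\|t\|/\|g\|\le3/D. \label{residual}
\ee

The construction commutes with unitaries that act separately in the $K$ windows, and these preserve the distribution of the spanning vectors. Given $g$, the directions of the components $\phi_b$ are therefore independent and uniform. The angles of generations $j\ge\ell$ depend only on these directions, so \eqref{tail} holds for them.

\emph{Second step.} There are fewer than $D$ such angles. By \eqref{tail}, all of them satisfy $|\Delta_v|\le\sqrt{8\ln D/D_v}$, except with probability $2/D$. Correct them all. If $\ell=J$ there is nothing to do. Otherwise \eqref{width} bounds the cost by
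\be
\sum_{j\ge\ell}\sqrt{8\Lambda\delta\,w_j\ln D}\le C\,\delta\,e^{\Delta S/2}(\ln D)^{3/2}.
\ee

Inside each of the $K$ windows, the last-generation weights of the corrected vector are now proportional to those of $\psi$. The distance $h$ in the last generation therefore equals the left side of \eqref{residual}, which is zero if $K=1$. The second part of Lemma~\ref{convert} completes the map to $\psi$, at a cost of at most $2w_*+3W/D=2w_*+3\delta$. \qed

\end{document}
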